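\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Edb}{\mathbb{E}}
\newcommand{\Ndb}{\mathbb{N}}
\newcommand{\Tdb}{\mathbb{T}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Ritt property on $K$-convex spaces]{An elementary proof of the Ritt property of subordinated operators on $K$-convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be a bounded strongly continuous representation of a locally compact abelian group on a $K$-convex Banach space, and let $\nu$ be the convolution square of a symmetric probability measure. Lancien and Le Merdy proved that $\int\pi(t)\,d\nu(t)$ is a Ritt operator. We deduce this theorem from the definition of $K$-convexity, by computing one expectation and iterating one polynomial identity. The proof uses no transference, no dilation, no complex analysis and no form of Pisier's theorem on holomorphic semigroups. It also gives an explicit constant.
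\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Fix a locally compact abelian group $G$, a nonzero complex Banach space $X$ and a strongly continuous representation $\pi\colon G\to B(X)$ such that $\norm{\pi}:=\sup_{t\in G}\norm{\pi(t)}$ is finite. Each measure $\nu$ in the algebra $M(G)$ of bounded regular Borel measures gives a subordinated operator
$$
S(\pi,\nu)x=\int_G\pi(t)x\,d\nu(t),\qquad x\in X.
$$
Lancien and Le Merdy \cite[Theorem 11]{LLM} showed that $S(\pi,\nu)$ is a Ritt operator when $X$ is $K$-convex and $\nu=\eta*\eta$ for a symmetric probability measure $\eta$. They obtained the same conclusion for convolution by $\nu$ on $L^p(G;X)$, $1<p<\infty$. The purpose of this note is to give a short and self-contained proof of both statements.

The proof in \cite{LLM} has four steps. Transference reduces the problem to convolution operators, a F\o lner argument dominates their products by tensor products, and Rota's dilation theorem replaces the factors by conditional expectations. The decisive estimate is then supplied by Pisier's theorem on commuting contractive projections \cite[Theorem 3.1]{Pis}, which itself rests on the Beurling--Kato theory of holomorphic semigroups \cite{Be, Ka}. Arhancet's extension to signed measures \cite{Ar}, valid under an additional operator space assumption on $X$, also goes through Pisier's work on projections.

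None of these tools is needed here. We work directly on $X$, renormed so that $\pi$ is isometric, and the argument consists of two observations on $T=S(\pi,\eta)^2$.
\begin{itemize}
\item [(a)] The norm of $T^n(I-T)$ is at most twice a normalized Rademacher average of $n$ unit vectors (Lemma \ref{Key}). This bound does not involve $\eta$, so it holds for all the powers $T^j$ at once.
\smallskip
\item [(b)] A contraction $T$ such that $\norm{T^{Nj}(I-T^j)}\leq\frac14$ for one $N$ and all $j$ is a Ritt operator (Lemma \ref{Doubling}).
\end{itemize}

Section \ref{Ritt} is devoted to (b). Section \ref{Rad} contains the two classical facts on Rademacher averages that we need, with proofs. In Section \ref{K} we establish (a) and the main result, Theorem \ref{main}.

The overall plan, a norm estimate uniform in the measure followed by a self-improvement, is that of Pisier \cite{Pis}. In particular (a) plays the role of \cite[Lemma 1.5]{Pis}, where the absence of $\ell^1_n$ subspaces yields a norm gap for commuting projections. Figiel \cite{Fi} reproved Pisier's $K$-convexity theorem with lighter analytic tools. Statement (b) is a criterion of Beurling--Kato type. We refer to Fackler \cite{Fa} for such criteria in continuous time, and to Borichev, Gomilko and Tomilov \cite{BGT} and Badea \cite{Ba} in discrete time. Apart from the value of the Ritt constant, (b) can be derived from the resolvent estimates of \cite{BGT}, applied to the polynomial $z^N(1-z)$. The contribution of this note is the estimate (a), together with the observation that it is strong enough for a few lines of algebra to replace that theory.

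\bigskip
We write $I$ for the identity operator and $p'=p/(p-1)$. The letters $\varepsilon_k$ stand for independent random signs, uniform on $\{-1,1\}$, and $\Edb$ for expectation. Expectations of operators are taken in the strong sense. A measure $\eta$ is symmetric if it is invariant under $t\mapsto -t$. By Fubini's Theorem,
\begin{equation}\label{Mult}
S(\pi,\nu_1*\nu_2)=S(\pi,\nu_1)S(\pi,\nu_2),\qquad \nu_1,\nu_2\in M(G).
\end{equation}
For $1<p<\infty$, the translations $[\lambda_p^X(t)f](s)=f(s-t)$ form a strongly continuous representation of $G$ by isometries of $L^p(G;X)$, and the convolution operator $C_{\nu,p}^X\colon f\mapsto\nu*f$ equals $S(\lambda_p^X,\nu)$.

\section{Ritt operators and a doubling argument}\label{Ritt}

As in \cite{LLM}, we call $T\in B(X)$ a Ritt operator if
$$
\sup_{n\geq 0}\norm{T^n}<\infty\qquad\hbox{and}\qquad
\sup_{n\geq 1}\,n\norm{T^n-T^{n-1}}<\infty.
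$$

\begin{lemma}\label{Doubling}
Let $T\in B(X)$ be a contraction and let $N\geq 1$ be an integer such that
\begin{equation}\label{Small}
\forall\, j\geq 1,\qquad \bignorm{T^{Nj}(I-T^j)}\leq\frac14.
\end{equation}
Then $n\norm{T^n-T^{n-1}}\leq 2N$ for any $n\geq 1$.
\end{lemma}

\begin{proof}
The sequence $d_k=\norm{T^k(I-T)}$, $k\geq 0$, is nonincreasing and bounded by $2$. For any $m\geq 1$, summing the geometric progression gives
\begin{equation}\label{Identity}
m(I-T)=(I-T^m)+(I-T)\sum_{j=1}^{m-1}(I-T^j).
\end{equation}
Multiply this by $T^{Nm}\cdot T^{Nm}$. Since $\norm{T^{Nm}(I-T^j)}\leq\frac14$ for $1\leq j\leq m$, we obtain
$$
m\,d_{2Nm}\leq\frac14+\frac{m}{4}\,d_{Nm}.
$$
Thus $m\,d_{Nm}\leq 1$ implies $2m\,d_{2Nm}\leq 1$. As $d_N\leq\frac14$, it follows that $m\,d_{Nm}\leq 1$ whenever $m\in\{1,2,4,\ldots\}$. If $n>N$, choose such an $m$ with $Nm<n\leq 2Nm$. Then $n\,d_{n-1}\leq 2Nm\,d_{Nm}\leq 2N$. If $n\leq N$, use $d_{n-1}\leq 2$.
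\end{proof}

The case $m=2$ of (\ref{Identity}) is the identity familiar from proofs of the zero-one law for operator semigroups.

\section{$K$-convexity and Rademacher averages}\label{Rad}

Realize the signs $\varepsilon_k$ as the coordinates on $\Omega_0=\{-1,1\}^{\Ndb}$. The space $X$ is $K$-convex when the Rademacher projection $Qf=\sum_k\varepsilon_k\,\Edb(\varepsilon_kf)$, defined on the functions of finitely many coordinates, is bounded for the norm of $L^2(\Omega_0;X)$. Its norm is denoted by $K_X$. For $n\geq 1$ we set
$$
b_n(X)=\sup\Bigl\{\Edb\Bignorm{\frac1n\sum_{k=1}^n\varepsilon_kx_k}\, :\, x_k\in X,\ \norm{x_k}\leq 1\Bigr\}\in(0,1].
$$
The condition $\inf_n b_n(X)=0$ is known as $B$-convexity. We only need that $K$-convex spaces are $B$-convex, which is the easy implication between these two properties \cite{MP}, and that $B$-convexity passes to Bochner spaces (see \cite{Gi} and \cite[Chapter 13]{DJT}). We give direct proofs of these classical facts.

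\begin{lemma}\label{B}
\
\begin{itemize}
\item [(1)] If $X$ is $K$-convex, then $b_{2^m}(X)\leq K_X\sqrt{3/m}$ for any $m\geq 1$.
\item [(2)] For any $1<p<\infty$ and $n\geq 1$, we have $b_n(L^p(G;X))^p\leq 2\,b_n(X)^{1/p'}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Index $2^m$ vectors $x_v$ of the unit ball, and $2^m$ independent signs $\varepsilon_v$, by the points $v$ of $\{-1,1\}^m$. Let $\Edb_u$ denote the average over $u\in\{-1,1\}^m$ and put $\langle u,v\rangle=\sum_i u_iv_i$. For fixed signs, the function $f(u)=\varepsilon_ux_u$ is bounded by $1$ and $Qf(u)=2^{-m}\sum_v\langle u,v\rangle\varepsilon_vx_v$. Hence $\Edb_u\norm{Qf(u)}\leq K_X$. Now average over the signs. By their symmetry, $\langle u,v\rangle$ may be replaced by its modulus, so the triangle inequality yields
$$
K_X\geq\Edb\,\Edb_u\Bignorm{2^{-m}\sum_v\vert\langle u,v\rangle\vert\,\varepsilon_vx_v}
\geq c_m\,\Edb\Bignorm{2^{-m}\sum_v\varepsilon_vx_v},
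$$
where $c_m=\Edb_u\vert\langle u,v\rangle\vert$ does not depend on $v$. The second moment of $\langle u,v\rangle$ is $m$ and its fourth moment is at most $3m^2$. Thus $c_m\geq\sqrt{m/3}$ by H\"older's inequality.

\smallskip
(2) Write $b=b_n(X)$. Given $x_1,\ldots,x_n\in X$, put
$$
a=\Bigl(\frac1n\sum_k\norm{x_k}^p\Bigr)^{1/p}\qquad\hbox{and}\qquad
W=\Bignorm{\frac1n\sum_k\varepsilon_kx_k}.
$$
For $L>0$, the terms with $\norm{x_k}\leq La$ contribute at most $Lab$ to $\Edb W$. The others satisfy $\norm{x_k}\leq(La)^{1-p}\norm{x_k}^p$, so they contribute at most $L^{1-p}a$. The choice $L=b^{-1/p}$ gives $\Edb W\leq 2b^{1/p'}a$. Since $W\leq a$, we get $\Edb W^p\leq 2b^{1/p'}a^p$. Apply this to $x_k=f_k(s)$, with $f_1,\ldots,f_n$ in the unit ball of $L^p(G;X)$, and integrate in $s$. This gives $\Edb\norm{\frac1n\sum_k\varepsilon_kf_k}_p^p\leq 2b^{1/p'}$, and we conclude by Jensen's inequality.
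\end{proof}

\section{Subordination on $K$-convex spaces}\label{K}

Here is the theorem of Lancien and Le Merdy, supplemented with an explicit bound.

\begin{theorem}\label{main}
Let $X$ be a $K$-convex Banach space and let $\nu=\eta*\eta$, where $\eta\in M(G)$ is a symmetric probability measure.
\begin{itemize}
\item [(1)] $C_{\nu,p}^X$ is a Ritt operator on $L^p(G;X)$ for every $1<p<\infty$.
\item [(2)] $T=S(\pi,\nu)$ is a Ritt operator for every bounded strongly continuous representation $\pi\colon G\to B(X)$. More precisely, if $b_N(X)\leq(8\norm{\pi})^{-1}$, then
\begin{equation}\label{Bound}
\forall\, n\geq 1,\qquad \norm{T^n}\leq\norm{\pi}\quad\hbox{and}\quad
n\norm{T^n-T^{n-1}}\leq 2N\norm{\pi}.
\end{equation}
\end{itemize}
\end{theorem}

The proof is based on the next estimate, which holds on any Banach space.

\begin{lemma}\label{Key}
Let $\pi\colon G\to B(X)$ be a strongly continuous representation by isometries, let $\eta\in M(G)$ be a symmetric probability measure and let $S=S(\pi,\eta)$. Then
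$$
\forall\, n\geq 1,\qquad \bignorm{S^{n-1}(I-S^2)}\leq 2\,b_n(X).
$$
\end{lemma}

\begin{proof}
Let $s_1,t_1,\ldots,s_n,t_n$ be independent random elements of $G$ with law $\eta$, independent of the signs $\varepsilon_1,\ldots,\varepsilon_n$. (We use the regular product measure on $G^{2n}\times\{-1,1\}^n$. All the integrands below are bounded and continuous.) Set
$$
r_k=s_k\quad\hbox{if}\ \varepsilon_k=1,\qquad\qquad r_k=t_k\quad\hbox{if}\ \varepsilon_k=-1.
$$
For $x\in X$ with $\norm{x}\leq 1$, consider the random vector
$$
y=\pi(-r_1-\cdots-r_n)\sum_{k=1}^n\varepsilon_k\pi(s_k)x
=\sum_{k=1}^n\Bigl(\prod_{j\not=k}\pi(-r_j)\Bigr)\varepsilon_k\pi(s_k-r_k)x.
$$
The first expression gives $\norm{y}=\norm{\sum_k\varepsilon_k\pi(s_k)x}$. Integrating first in the signs, we find that $\Edb\norm{y}\leq n\,b_n(X)$.

We use the second expression to compute $\Edb y$. Each $-r_j$ has law $\eta$, by symmetry. Distinguishing the two values of $\varepsilon_k$, we therefore have
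$$
\Edb\,\pi(-r_j)=S\qquad\hbox{and}\qquad
\Edb\bigl[\varepsilon_k\pi(s_k-r_k)\bigr]=\frac12\,I-\frac12\,\Edb\,\pi(s_k-t_k)=\frac12(I-S^2).
$$
The $n$ factors in each summand depend on distinct triples $(s_j,t_j,\varepsilon_j)$, and these triples are independent. Consequently,
$$
\Edb y=\frac n2\,S^{n-1}(I-S^2)x.
$$
The lemma is now the inequality $\norm{\Edb y}\leq\Edb\norm{y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (2). By Lemma \ref{B} (1), there is an integer $N$ with $b_N(X)\leq(8\norm{\pi})^{-1}$. Let $Y$ be the space $X$ equipped with the norm $\norm{x}_Y=\sup_t\norm{\pi(t)x}$. Then $\pi$ acts on $Y$ by isometries and $\norm{x}\leq\norm{x}_Y\leq\norm{\pi}\norm{x}$. In particular, $b_N(Y)\leq\norm{\pi}\,b_N(X)\leq\frac18$.

The operator $S=S(\pi,\eta)$ is a contraction on $Y$. By (\ref{Mult}) we have $T=S^2$ and $S^j=S(\pi,\eta^{*j})$ for any $j\geq 1$. The convolution power $\eta^{*j}$ is again a symmetric probability measure, so Lemma \ref{Key} applies to $S^j$ and gives
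$$
\bignorm{T^{Nj}(I-T^j)}_{B(Y)}\leq\bignorm{(S^j)^{N-1}\bigl(I-(S^j)^2\bigr)}_{B(Y)}\leq 2\,b_N(Y)\leq\frac14.
$$
By Lemma \ref{Doubling}, $n\norm{T^n-T^{n-1}}_{B(Y)}\leq 2N$ for all $n\geq 1$. Returning to the norm of $X$, we obtain (\ref{Bound}).

This argument only used that $\inf_n b_n(X)=0$. By Lemma \ref{B} (2), the space $L^p(G;X)$ has the same property. The argument therefore applies to $\pi=\lambda_p^X$, which proves (1).
\end{proof}

We end with two by-products.

\begin{remark}
Let $\eta\in M(G)$ be any probability measure, let $\check{\eta}$ be its image under $t\mapsto -t$, and put $S=S(\pi,\eta)$ and $R=S(\pi,\check{\eta})$. The computation in Lemma \ref{Key} then gives $\Edb y=\frac n2R^{n-1}(I-RS)x$. Hence the proof of Theorem \ref{main} works for $\nu=\eta*\check{\eta}$, with $T=RS$.

It follows that Theorem \ref{main} holds for $\nu=\mu*\mu^*$, where $\mu\in M(G)$ is any complex measure with $\norm{\mu}\leq 1$ and $\mu^*(V)=\overline{\mu(-V)}$. Indeed, write $\mu=h\vert\mu\vert$ with $h$ valued in the unit circle $\Tdb$. Take the image of $\vert\mu\vert$ under $t\mapsto(t,h(t))$, which is regular by Lusin's Theorem, and add the mass $\frac12(1-\norm{\mu})$ at each of the points $(0,1)$ and $(0,-1)$. This defines a probability measure $\eta$ on $G\times\Tdb$. The representation $\rho(t,z)=z\pi(t)$ satisfies $\norm{\rho}=\norm{\pi}$, $S(\rho,\eta)=S(\pi,\mu)$ and $S(\rho,\check{\eta})=S(\pi,\mu^*)$, whence the claim. Thus $K$-convexity can replace the operator space assumption in \cite[Corollary 18]{Ar}.
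\end{remark}

\begin{remark}
Since (\ref{Bound}) is uniform in $\eta$, it also recovers Pisier's theorem on convolution semigroups \cite[Theorem 1.2]{Pis}. Let $X$ be $K$-convex and let $(\mu_t)_{t\geq 0}$ be a convolution semigroup of symmetric probability measures such that $T_t=S(\pi,\mu_t)$ defines a strongly continuous semigroup, with generator $-A$. Each $\mu_{t/n}$ is the square of $\mu_{t/2n}$, so $n\norm{T_t-T_{t-t/n}}\leq 2N\norm{\pi}$. Letting $n\to\infty$, we get $\norm{tAT_tx}\leq 2N\norm{\pi}\norm{x}$ for all $t>0$ and all $x$ in the domain of $A$. This means that $(T_t)_{t\geq 0}$ is a bounded analytic semigroup.
\end{remark}

\end{document}
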